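\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\OP}{O_{\mathrm{P}}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\tmu}{\widetilde{\bm{\mu}}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bOm}{\bm{\Omega}}
\newcommand{\bLa}{\bm{\Lambda}}
\newcommand{\tsig}{\widetilde{\sigma}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\rs}[1]{\|#1\|_{(\infty,\infty)}}

\begin{document}
\begin{center}
\Large\textbf{A short proof of the accelerated contraction rates in Bayesian mode and maximum estimation}
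\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yoo and Ghosal showed that a second round of sampling near a pilot estimate lets the posterior distributions of the mode and maximum of a regression function contract at the optimal sequential rates. We give a short and self-contained proof of their theorem, with anisotropic smoothness and for both the empirical and the hierarchical Bayes posterior. After rescaling, their second stage polynomial model is their first stage spline model without interior knots, so one supremum norm bound serves both stages. A deterministic inequality turns this bound into rates for the mode and the maximum. No posterior analysis of derivatives is needed, and the variance parameter only has to be bounded in probability. The single stage rates are obtained along the way.
\end{abstract}

\section{Introduction}
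Suppose that a smooth function $f$ on $[0,1]^d$ is observed through
\begin{equation}\label{eq:model}
Y_i=f(\bX_i)+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
with independent $\mathrm{N}(0,\sigma^2)$ errors of unknown variance. The quantities of interest are the maximum $M$ of $f$ and the mode $\bmu$ at which it is attained.

The attainable accuracy depends on the sampling plan. For an $\alpha$-smooth function and design points chosen beforehand, the minimax rates for $\bmu$ and $M$ are $n^{-(\alpha-1)/(2\alpha+d)}$ and $n^{-\alpha/(2\alpha+d)}$; see Akhavan, Gogolashvili and Tsybakov \cite{AGT} and the references there. In the sequential setting of Kiefer and Wolfowitz \cite{KW}, the optimal rate for $\bmu$ improves to $n^{-(\alpha-1)/(2\alpha)}$ (Chen \cite{Chen}, Polyak and Tsybakov \cite{PT}). Belitser, Ghosal and van Zanten \cite{BGZ} reached this rate, together with $n^{-1/2}$ for $M$, in only two stages when $\alpha>1+\sqrt{1+d/2}$. Yoo and Ghosal \cite[Theorem 5.2]{YG19} then proved a Bayesian and anisotropic counterpart. They locate the mode roughly with a spline prior, sample again in a small box around the estimate, and put a polynomial prior on $f$ in that box.

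Their proof, the only one we know, treats the two stages by different means. For the first, it imports from \cite{YG16} the supremum norm contraction rates of $f$ and of its derivatives, and a rate for the variance estimator. For the second, it bounds the entries of an inverse Gram matrix, derives a rate for $\sigma^2$ from moments of quadratic forms, bounds the posterior risk of each polynomial coefficient, and deduces pointwise and then uniform rates for derivatives. These are Lemma 8.1, Proposition 5.1, Lemmas 8.2 and 8.3 and Corollary 8.4 in the arXiv version of \cite{YG19}, whose numbering we use.

In this paper we prove the same theorem without using any result of \cite{YG16} or \cite{YG19}. Three observations make the proof short.
\begin{enumerate}
\item \emph{The second stage is a special case of the first.} A polynomial is a spline without interior knots, and on the rescaled box the second stage prior satisfies the conditions placed on the first. One estimate, Proposition \ref{prop:sup}, therefore covers both stages.
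\item \emph{Derivatives need not be estimated.} For a piecewise polynomial, a univariate inequality bounds the error of the mode by the supremum norm error of the function itself (Lemma \ref{lem:mode}). This bound is deterministic and needs no preliminary consistency argument.
\item \emph{The variance need not be estimated consistently.} The parameter $\sigma$ only scales the posterior fluctuation, so it suffices that it is bounded in probability (Lemma \ref{lem:sigma}).
\end{enumerate}

Our contribution is this reduction, and the tools are known. Proposition \ref{prop:sup} is a finite sample form of the bound for $f$ in \cite{YG16}. Its proof follows the usual plan for spline regression (see also Huang \cite{Huang} and Chen and Christensen \cite{CC}), with the dual functionals of de Boor \cite{deBoor} and an elementary form of the argument of Demko, Moss and Smith \cite{DMS} for banded matrices. The bound for $M$ in Lemma \ref{lem:mode}, the idea of controlling the mode through the gradient error, and the rescaling of the monomials all appear in \cite{YG19}. Comparing constrained maximizers through their first order inequalities is standard in optimization \cite{BS}, and so is the use of Markov's polynomial inequality in approximation theory \cite{DL}.

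Section \ref{sec:notation} lists the assumptions, and Section \ref{sec:prior} introduces the spline posterior. Sections \ref{sec:single} and \ref{sec:two} state the single stage and two-stage results, and Section \ref{sec:conclusion} comments on their scope. All proofs are in Section \ref{sec:proofs}. The four textbook facts that they use are stated in the Appendix.

\section{Notations and assumptions}\label{sec:notation}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends neither on $n$ nor on the true function, and $a\asymp b$ if $a\lesssim b\lesssim a$. The Euclidean norm is $\|\cdot\|$. The symbol $\|\cdot\|_\infty$ denotes the maximum norm of a vector or the supremum norm on $[0,1]^d$, and $\|g\|_{S}=\sup_{S}|g|$. The largest absolute row sum of a matrix $\bm A$ is $\rs{\bm A}$, and symmetric matrices are ordered as quadratic forms. A box is a product of intervals, $D_k=\partial/\partial x_k$, and $\bx^{\bm i}=\prod_kx_k^{i_k}$.

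Fix integers $\alpha_1,\dots,\alpha_d>2$, with minimum $\ua$ and harmonic mean $\alpha^*$, and put
\[
r_n=(\log n/n)^{\alpha^*/(2\alpha^*+d)},\qquad \epsilon_n=\max_{k}r_n^{1-1/\alpha_k}=r_n^{1-1/\ua}.
\]
Fix also positive constants $\sigma_0,R,\tau,\kappa,\lambda_0$. We assume the following.
\begin{enumerate}
\item The data follow \eqref{eq:model} with $f=f_0$ and $\sigma=\sigma_0$. Expectation under this law is written $\E_0$.
\item The function $f_0$ is continuous, $\|f_0\|_\infty\le R$, and $\|D_k^{\alpha_k}f_0\|_\infty\le R$ for every $k$. It attains its maximum $M_0$ at $\bmu_0$, and $f_0(\bx)\le M_0-\kappa$ whenever $\|\bx-\bmu_0\|>\tau$.
\item At the points of the cube with $\|\bx-\bmu_0\|\le\tau$, the function $f_0$ is twice differentiable and its Hessian is at most $-\lambda_0\bI$.
\end{enumerate}
Let $\mathcal F$ be the class of all $f_0$ satisfying Assumptions 2 and 3.

\begin{remark}
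The H\"older norm $\|f_0\|_{\bm\alpha,\infty}$ of \cite{YG19} dominates $\|f_0\|_\infty+\sum_k\|D_k^{\alpha_k}f_0\|_\infty$, so the assumptions made there imply ours on the ball $\|f_0\|_{\bm\alpha,\infty}\le R$. Uniformity over that ball is understood with the separation and curvature constants $\tau,\kappa,\lambda_0$ held fixed, as in \cite[Remark 1]{BGZ}. Some such convention is necessary, because the ball contains arbitrarily small multiples of functions with different modes.
\end{remark}

Let $\Prob$ be the joint law of the data and a draw from the posterior, so that $\Prob(A)=\E_0\Pi(A|\bY)$. We write $Z_n=\OP(a_n)$ if
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\sup_{f_0\in\mathcal F}\Prob(|Z_n|>ta_n)=0 .
\]
It then follows that $\E_0\Pi(|Z_n|>m_na_n|\bY)\to0$ uniformly over $\mathcal F$ for every $m_n\to\infty$.

\section{Spline prior and posterior}\label{sec:prior}
In direction $k$, take the B-splines $B_{k,1},\dots,B_{k,J_k}$ of a fixed order $q_k\ge\alpha_k$ on $[0,1]$, with $q_k$-fold end knots and $J_k-q_k\ge0$ simple interior knots. Let $\bm b$ be the vector of their $J=\prod_kJ_k$ tensor products $B_{\bm j}$, and write $f=\bm b^T\bth$. We impose two conditions.
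\begin{itemize}
\item[(K)] Every knot interval in direction $k$ has length $\asymp1/J_k$, and $J\le n$.
\item[(P)] The prior is $\bth|\sigma\sim\mathrm N(\bm\eta,\sigma^2\bOm)$, where $\|\bm\eta\|_\infty\lesssim1$ and $\bOm^{-1}\lesssim\bI$. For a fixed integer $w$, we have $(\bOm^{-1})_{\bm u,\bm v}=0$ whenever $\|\bm u-\bm v\|_\infty>w$.
\end{itemize}
Let $G_n$ be the empirical distribution function of the design points, and let $G$ be a fixed distribution function with a positive continuous density on the cube.

Let $\bB$ have rows $\bm b(\bX_i)^T$, put $\bLa=\bB^T\bB+\bOm^{-1}$, and let $\bm W\sim\mathrm N(\bm 0,\bI)$ be independent of everything else. By conjugacy, the posterior law of $f$ given $\sigma$ is that of
\begin{equation}\label{eq:draw}
g_\sigma=\bm b^T\bigl\{\bLa^{-1}(\bB^T\bY+\bOm^{-1}\bm\eta)+\sigma\bLa^{-1/2}\bm W\bigr\}.
\end{equation}
Setting $\sigma=0$ gives the posterior mean $g_0$. The next bound holds for all $\sigma$ at once, and it does not require $J$ to grow.

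\begin{proposition}\label{prop:sup}
Assume {\rm(K)} and {\rm(P)}. Let $Y_i=\varphi(\bX_i)+\varepsilon_i$ with i.i.d.\ $\mathrm N(0,\sigma_0^2)$ errors, where $\varphi$ is continuous, $\|\varphi\|_\infty\le R$, and each $D_k^{\alpha_k}\varphi$ is bounded. There is a constant $c_0>0$ such that, for every fixed design with $\|G_n-G\|_\infty\le c_0/J$,
\begin{equation}\label{eq:sup}
\E\sup_{\sigma\ge0}\frac{\|g_\sigma-\varphi\|_\infty}{1+\sigma}\lesssim\sqrt{\frac{J\log(2J)}{n}}+\sum_{k=1}^dJ_k^{-\alpha_k}\|D_k^{\alpha_k}\varphi\|_\infty .
\end{equation}
Both $c_0$ and the implied constant depend only on $d$, the $q_k$, $G$, $R$, $\sigma_0$ and the constants in {\rm(K)} and {\rm(P)}.
\end{proposition}

The marginal likelihood of $\sigma$ is largest at $\tsig$, where
\begin{equation}\label{eq:eb}
n\tsig^2=(\bY-\bB\bm\eta)^T(\bB\bOm\bB^T+\bI)^{-1}(\bY-\bB\bm\eta)\le\|\bY-\bB\bm\eta\|^2 .
\end{equation}
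The empirical Bayes posterior sets $\sigma=\tsig$. The hierarchical Bayes posterior, for a fixed positive prior density $\pi$ on $(0,\infty)$, draws $\sigma$ from the density proportional to
\begin{equation}\label{eq:hb}
\pi(\sigma)\,\sigma^{-n}\exp\{-n\tsig^2/(2\sigma^2)\}.
\end{equation}
All results below hold for both choices.

\begin{lemma}\label{lem:sigma}
Let $\tsig$ be any positive statistic with $\E_0\tsig^2\lesssim1$. If $\sigma$ equals $\tsig$ or is drawn from \eqref{eq:hb}, then $\sigma=\OP(1)$.
\end{lemma}

\section{Rates in the single stage setting}\label{sec:single}
The passage from a function to its mode and maximum is deterministic. It applies to every maximizer, whether or not it is unique or interior. In the theorems, modes may therefore be selected in any measurable way.

\begin{lemma}\label{lem:mode}
Let $f_0\in\mathcal F$, let $S\subset[0,1]^d$ be a closed box containing $\bmu_0$, and let $g\in C^1(S)$. Suppose that, for each $k$, every point of $S$ lies on a segment in $S$ of length $h_k\in(0,1]$, parallel to the $k$th axis, on which $g$ is a polynomial of degree less than $q_k$. If $g$ attains its maximum $M$ over $S$ at $\bmu$, then
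\[
|M-M_0|\le\|g-f_0\|_S,\qquad \|\bmu-\bmu_0\|\lesssim\max_{1\le k\le d}h_k^{-1}\bigl(\|g-f_0\|_S+h_k^{\alpha_k}\bigr).
\]
\end{lemma}

Together with Proposition \ref{prop:sup}, this gives the rates of \cite[Theorem 4.1]{YG19} and the accuracy of the pilot estimate.

\begin{theorem}\label{th:single}
Suppose that Assumptions 1--3, {\rm(K)} and {\rm(P)} hold, that $J_k\asymp r_n^{-1/\alpha_k}$ for all $k$, and that $\|G_n-G\|_\infty=o(1/J)$. Let $\bmu$ and $M$ be the mode and maximum of a posterior draw, and let $\tmu$ be the mode of the posterior mean. Then
\[
\|\bmu-\bmu_0\|=\OP(\epsilon_n),\qquad|M-M_0|=\OP(r_n),\qquad\|\tmu-\bmu_0\|=\OP(\epsilon_n).
\]
The design may be random if it is independent of the errors and $J\|G_n-G\|_\infty\to0$ in probability.
\end{theorem}

\section{Two-stage estimation and accelerated rates}\label{sec:two}
We recall the procedure of \cite{YG19}. Split the budget as $n=n_1+n_2$ with $n_1\asymp n_2\asymp n$. The first $n_1$ observations are taken and analyzed under the conditions of Theorem \ref{th:single}. They yield the pilot estimate $\tmu$, and a variance estimate $\tsig_1^2$ from \eqref{eq:eb}. Given $\bm\delta_n=(\delta_{n,1},\dots,\delta_{n,d})\in(0,1]^d$, draw $\bx_1,\dots,\bx_{n_2}$ independently and uniformly from
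\[
S=\{\bx\in[0,1]^d:|x_k-\widetilde\mu_k|\le\delta_{n,k},\ k=1,\dots,d\},
\]
and observe responses $\bY_2$ at these points, with new independent errors. On $S$, the prior is
\begin{equation}\label{eq:prior2}
f(\bx)=\sum_{\bm i:\,0\le i_k<\alpha_k}\vartheta_{\bm i}(\bx-\tmu)^{\bm i},\qquad\bm\vartheta|\sigma\sim\mathrm N(\bm\xi,\sigma^2\bm V),\qquad\bm V=\mathrm{diag}(\bm\delta_n^{-2\bm i}),
\end{equation}
for a fixed vector $\bm\xi$. Given $\sigma$, it is updated with the second stage observations.

The variance is estimated from both samples. With $\bm Z$ the matrix of entries $(\bx_l-\tmu)^{\bm i}$, let
\begin{equation}\label{eq:pooled}
n\tsig_*^2=n_1\tsig_1^2+(\bY_2-\bm Z\bm\xi)^T(\bm Z\bm V\bm Z^T+\bI)^{-1}(\bY_2-\bm Z\bm\xi).
\end{equation}
The empirical Bayes posterior sets $\sigma=\tsig_*$. The hierarchical one uses the first stage posterior of $\sigma$ as the second stage prior, which gives \eqref{eq:hb} with $\tsig_*$ in place of $\tsig$. The inverse gamma prior of \cite{YG19} is one choice of $\pi$. Now $\bmu$ and $M$ denote the mode and maximum of $f$ over $S$, and $\bY$ stands for all the data.

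\begin{theorem}[Yoo and Ghosal {\cite[Theorem 5.2]{YG19}}]\label{th:main}
Suppose that Assumptions 1--3 hold and that $\min_k\delta_{n,k}=\rho_n\epsilon_n$ with $\rho_n\to\infty$. Put $\omega_n=n^{-1/2}+\sum_k\delta_{n,k}^{\alpha_k}$. Then for every $m_n\to\infty$, uniformly over $f_0\in\mathcal F$,
\[
\E_0\Pi\Bigl(\|\bmu-\bmu_0\|>m_n\omega_n\max_{k}\delta_{n,k}^{-1}\Bigm|\bY\Bigr)\to0,\qquad
\E_0\Pi\bigl(|M-M_0|>m_n\omega_n\bigm|\bY\bigr)\to0 .
\]
If $\ua>1+\sqrt{1+d/2}$, the choice $\delta_{n,k}=n^{-1/(2\alpha_k)}$ is allowed, and it gives the rate $n^{-(\ua-1)/(2\ua)}$ for $\bmu$ and $n^{-1/2}$ for $M$.
\end{theorem}

\begin{remark}
In \cite{YG19} the sampling box is not intersected with the cube. Sampling from it is possible only when it lies in the cube. In that case $\delta_{n,k}\le1$ and the two procedures coincide. We intersect so that the procedure is always defined.
\end{remark}

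\section{Conclusion}\label{sec:conclusion}
Both sets of rates come from \eqref{eq:sup}. The first stage makes the bias small by increasing $J$, at the price of the factor $\sqrt{J\log(2J)}$ in the stochastic error. The second makes it small by shrinking the domain with $J$ fixed, which explains why the logarithm and the dimension disappear from the rates together.

The proof also shows that the bounds on mixed derivatives and the multivariate Taylor condition of \cite{YG19} are unnecessary. The true mode may lie on the boundary, and the two-stage procedure may use any positive prior density for $\sigma$. The results of \cite{YG19} on credible sets, lower bounds and the rate for $\sigma^2$ are neither used nor reproved here. As in that paper, the smoothness is taken to be known.

\section{Proofs}\label{sec:proofs}
Facts (F1)--(F4) are stated in the Appendix.

\begin{proof}[Proof of Proposition \ref{prop:sup}]
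Let $a$ denote the sum over $k$ in \eqref{eq:sup}. Let $\psi_{k,j}$ be the function dual to $B_{k,j}$ in (F2), and let $\psi_{\bm j}$ denote the tensor products of these functions.

\emph{Approximation.} Let $Q_k$ act on the $k$th variable by $Q_k\varphi=\sum_j(\int\psi_{k,j}\varphi\,dx_k)B_{k,j}$. By (F2), this operator is bounded in the supremum norm, reproduces polynomials of degree less than $q_k$, and uses only values of $\varphi$ within distance $O(1/J_k)$ of the point of evaluation. Subtracting the univariate Taylor polynomial of degree $\alpha_k-1$ at that point gives $\|\varphi-Q_k\varphi\|_\infty\lesssim J_k^{-\alpha_k}\|D_k^{\alpha_k}\varphi\|_\infty$. Now $Q_1\cdots Q_d\varphi=\bm b^T\bth^*$ with $\theta^*_{\bm j}=\int\psi_{\bm j}\varphi$, and $\varphi-Q_1\cdots Q_d\varphi=\sum_kQ_1\cdots Q_{k-1}(\varphi-Q_k\varphi)$. Hence
\begin{equation}\label{eq:approx}
\|\varphi-\bm b^T\bth^*\|_\infty\lesssim a,\qquad\|\bth^*\|_\infty\lesssim1 .
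\end{equation}

\emph{Eigenvalues of $\bLa$.} By inclusion--exclusion and the continuity of $G$, the masses that $G_n$ and $G$ give to any box differ by at most $2^dc_0/J$. Call a product of closed knot intervals a cell, and let $s=\bm b^T\bth$ be any spline. On a cell $\mathcal C$ with sides $\ell_k$, (F1) gives $|D_ks|\le2q_k^2\ell_k^{-1}\|s\|_{\mathcal C}$. If $\bx^*$ maximizes $|s|$ on $\mathcal C$, it follows that $|s|\ge\|s\|_{\mathcal C}/2$ on the box
\[
\Bigl\{\bx\in\operatorname{int}\mathcal C:\ |x_k-x_k^*|<\ell_k\big/\bigl(4\textstyle\sum_lq_l^2\bigr)\text{ for all }k\Bigr\}.
\]
By (K), this box has $G$-mass at least $c_1/J$, for a constant $c_1>0$ that does not depend on $s$, $\mathcal C$ or $c_0$. Take $c_0=2^{-d-1}c_1$. The box then contains at least $c_1n/(2J)$ design points, and so
\[
\|\bB\bth\|^2=\sum_{i=1}^ns(\bX_i)^2\gtrsim\frac nJ\sum_{\mathcal C}\|s\|_{\mathcal C}^2\gtrsim\frac nJ\|\bth\|^2 .
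\]
The last step holds because $|\theta_{\bm j}|=|\int\psi_{\bm j}s|\lesssim\|s\|_{\mathcal C}$ for some cell $\mathcal C$ in the support of $B_{\bm j}$, and each cell lies in only $\prod_kq_k$ supports.

In the other direction, each support is a box of volume $O(1/J)$, so it contains $O(n/J)$ design points. Thus $\rs{\bB^T}\lesssim n/J$. Since $\rs{\bB}=1$, the eigenvalues of $\bB^T\bB$ are $O(n/J)$. As $\bOm^{-1}\lesssim\bI$ and $J\le n$, there are constants $0<C_1<C_2$ with
\begin{equation}\label{eq:eig}
C_1(n/J)\bI\le\bLa\le C_2(n/J)\bI .
\end{equation}

\emph{Row sums of $\bLa^{-1}$.} The symmetric matrix $\bm K=\bI-J\bLa/(C_2n)$ has eigenvalues in $[0,\gamma]$, where $\gamma=1-C_1/C_2<1$. We may assume that $w\ge\max_kq_k$, so that $K_{\bm u,\bm v}=0$ for $\|\bm u-\bm v\|_\infty>w$. A row of $\bm K^m$ then has at most $(2mw+1)^d$ nonzero entries and Euclidean norm at most $\gamma^m$. The Neumann series and the Cauchy--Schwarz inequality give
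\begin{equation}\label{eq:inv}
\rs{\bLa^{-1}}\le\frac{J}{C_2n}\sum_{m\ge0}(2mw+1)^{d/2}\gamma^m\lesssim\frac Jn .
\end{equation}
Counting nonzero entries in the same way gives $\rs{\bOm^{-1}}\lesssim1$.

\emph{The error.} Put $\bm e=(\varphi(\bX_i))_{i\le n}-\bB\bth^*$. By \eqref{eq:draw}, the spline $g_\sigma-\bm b^T\bth^*$ has coefficient vector
\[
\bLa^{-1}\{\bB^T\bm e+\bOm^{-1}(\bm\eta-\bth^*)\}+\bLa^{-1}\bB^T\bm\varepsilon+\sigma\bLa^{-1/2}\bm W .
\]
By \eqref{eq:approx} and the row sum bounds, the first term has maximum norm $O(a+J/n)$. The vectors $\bLa^{-1}\bB^T\bm\varepsilon$ and $\bLa^{-1/2}\bm W$ are centered Gaussian, with covariance matrices at most $\sigma_0^2\bLa^{-1}$ and $\bLa^{-1}$. By \eqref{eq:eig} and (F3), their expected maximum norms are $O(\sqrt{J\log(2J)/n})$, and this bound also absorbs $J/n$. Since $\|\bm b^T\bth\|_\infty\le\|\bth\|_\infty$ for every $\bth$, adding the approximation error in \eqref{eq:approx} proves \eqref{eq:sup}.
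\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sigma}]
We have $\Prob(\tsig>t)\lesssim t^{-2}$, which settles the case $\sigma=\tsig$. When $\tsig\le t$, the factor multiplying $\pi$ in \eqref{eq:hb} is at most $(4t)^{-n}$ on $(4t,\infty)$ and at least $(2t)^{-n}e^{-n/2}$ on $[t,2t]$. In the hierarchical case, therefore,
\[
\Prob(\sigma>4t)\le\Prob(\tsig>t)+\frac{(\sqrt e/2)^n}{\int_t^{2t}\pi}.
\]
Let $n\to\infty$ and then $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mode}]
Put $\Delta=\|g-f_0\|_S$ and $\bm v=\bmu-\bmu_0$. Since $M$ and $M_0$ are the maxima of $g$ and $f_0$ over $S$, we have $|M-M_0|\le\Delta$, and so $f_0(\bmu)\ge M_0-2\Delta$. If $\|\bm v\|>\tau$, Assumption 2 gives $2\Delta\ge\kappa$. Then $\|\bm v\|\le\sqrt d\le2\sqrt d\,\Delta/\kappa$, which suffices because $h_k\le1$.

Suppose that $\|\bm v\|\le\tau$. On the segment from $\bmu_0$ to $\bmu$, the function $g$ is largest at $\bmu$ and $f_0$ is largest at $\bmu_0$. Thus $\bm v^T\nabla g(\bmu)\ge0\ge\bm v^T\nabla f_0(\bmu_0)$, and Assumption 3 gives
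\[
\lambda_0\|\bm v\|^2\le\bm v^T\{\nabla f_0(\bmu_0)-\nabla f_0(\bmu)\}\le\bm v^T\nabla(g-f_0)(\bmu).
\]
Hence $\|\bm v\|\le\sqrt d\,\lambda_0^{-1}\max_k|D_k(g-f_0)(\bmu)|$. Now restrict to the given segment through $\bmu$ in direction $k$, and let $p$ be the univariate Taylor polynomial of $f_0$ at $\bmu$ of degree $\alpha_k-1$. On this segment $g-p$ is a polynomial of degree less than $q_k$, bounded in absolute value by $\Delta+Rh_k^{\alpha_k}$. Its derivative at $\bmu$ is $D_k(g-f_0)(\bmu)$. By (F1),
\[
|D_k(g-f_0)(\bmu)|\le2q_k^2h_k^{-1}(\Delta+Rh_k^{\alpha_k}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:single}]
By \eqref{eq:eb}, $\E_0\tsig^2\le\sigma_0^2+(R+\|\bm\eta\|_\infty)^2$, so Lemma \ref{lem:sigma} gives $\sigma=\OP(1)$. Since $J\asymp r_n^{-d/\alpha^*}$ and $\log n/n=r_n^{2+d/\alpha^*}$, the right side of \eqref{eq:sup} is $O(r_n)$ for $\varphi=f_0$. Proposition \ref{prop:sup}, applied conditionally on the design, shows that $\|g_\sigma-f_0\|_\infty$ and $\|g_0-f_0\|_\infty$ are $\OP(r_n)$. Both splines are $C^1$ because $q_k\ge3$. Apply Lemma \ref{lem:mode} to each, with $S=[0,1]^d$ and with $h_k\asymp r_n^{1/\alpha_k}$ the length of the shortest knot interval in direction $k$.
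\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:single} and $n_1\asymp n$, we have $\|\tmu-\bmu_0\|=\OP(\epsilon_n)$. As $\rho_n\to\infty$, it follows that $\Prob(\bmu_0\in S)\to1$ uniformly over $\mathcal F$. The last term in \eqref{eq:pooled} is at most $\|\bY_2-\bm Z\bm\xi\|^2$, and the entries of $\bm Z$ lie in $[-1,1]$. Together with \eqref{eq:eb} this gives $\E_0\tsig_*^2\lesssim1$, so $\sigma=\OP(1)$ by Lemma \ref{lem:sigma}.

Condition on the first stage. The box $S$ has lower corner $\bm y$ and sides $\ell_k\in[\delta_{n,k},2\delta_{n,k}]$, say. Map $[0,1]^d$ onto $S$ by $\Phi(\bm u)=(y_k+\ell_ku_k)_{k\le d}$. We check that, in the variable $\bm u$, the second stage is an instance of Proposition \ref{prop:sup} with sample size $n_2$.

The functions $f\circ\Phi$ with $f$ as in \eqref{eq:prior2} are the splines of orders $q_k=\alpha_k$ without interior knots. So (K) holds for large $n$, with the constant $J=\prod_k\alpha_k$. Next,
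\[
f(\Phi(\bm u))=\sum_{\bm i}\bm\delta_n^{\bm i}\vartheta_{\bm i}\prod_{k=1}^d(s_k+t_ku_k)^{i_k},\qquad s_k=\frac{y_k-\widetilde\mu_k}{\delta_{n,k}}\in[-1,0],\quad t_k=\frac{\ell_k}{\delta_{n,k}}\in[1,2].
\]
Under the prior, the vector $(\bm\delta_n^{\bm i}\vartheta_{\bm i})$ has bounded mean and covariance $\sigma^2\bI$. It is converted into B-spline coefficients by an invertible $J\times J$ matrix $\bm T$ that depends continuously on $(s_k,t_k)_{k\le d}$. By compactness, $\bm T$ and $\bm T^{-1}$ are bounded. So (P) holds with $\bOm=\bm T\bm T^T$, $w=\max_k\alpha_k$ and nonrandom constants.

The points $\Phi^{-1}(\bx_l)$ are i.i.d.\ uniform on the cube, whatever $f_0$ and the first stage data are. By (F4), they satisfy the design condition, with $G$ uniform, with probability tending to one. Finally, $\varphi=f_0\circ\Phi$ satisfies $\|\varphi\|_\infty\le R$ and $\|D_k^{\alpha_k}\varphi\|_\infty\le R(2\delta_{n,k})^{\alpha_k}$.

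The posterior of $f$ given $\sigma$ does not depend on the basis in which it is computed, so we may represent $f\circ\Phi$ as $g_\sigma$. Proposition \ref{prop:sup} and $\sigma=\OP(1)$ now give
\[
\|f-f_0\|_S=\|g_\sigma-\varphi\|_\infty=\OP(\omega_n).
\]
On the event $\bmu_0\in S$, Lemma \ref{lem:mode} applies to $f$ with $h_k=\delta_{n,k}$. It yields $|M-M_0|=\OP(\omega_n)$ and $\|\bmu-\bmu_0\|=\OP(\omega_n\max_k\delta_{n,k}^{-1})$, as claimed.

For $\delta_{n,k}=n^{-1/(2\alpha_k)}$ we have $\omega_n=(d+1)n^{-1/2}$ and $\min_k\delta_{n,k}=n^{-1/(2\ua)}$, which gives the two stated rates. This choice has $\rho_n\to\infty$ if $1/(2\ua)<\alpha^*(1-1/\ua)/(2\alpha^*+d)$, that is, if $2\alpha^*(\ua-2)>d$. When $\ua>1+\sqrt{1+d/2}$, we indeed have $2\alpha^*(\ua-2)\ge2\ua(\ua-2)>d$.
\end{proof}

\section{Appendix}
The proofs use the following classical facts.
\begin{itemize}
\item[(F1)] \emph{Markov's polynomial inequality} \cite[Chapter 4]{DL}. On an interval of length $h$, a polynomial $p$ of degree less than $q$ satisfies $\sup|p'|\le2q^2h^{-1}\sup|p|$.

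\item[(F2)] \emph{Univariate B-splines} \cite[Chapter 4]{Schumaker}. With $q$-fold end knots and simple interior knots, the B-splines $B_j$ of order $q$ form a basis of the $C^{q-2}$ piecewise polynomials of degree less than $q$. They are nonnegative and sum to one. Each is supported on at most $q$ consecutive knot intervals, and only $q$ consecutive B-splines are nonzero on a given knot interval. There are functions $\psi_j$, vanishing outside the support of $B_j$, such that $\int\psi_jB_i$ is $1$ for $i=j$ and $0$ otherwise, and $\int|\psi_j|$ is bounded by a constant depending only on $q$ (\cite{deBoor}; \cite[Theorem 4.41]{Schumaker}).

\item[(F3)] \emph{Maximum of normal variables} \cite[Section 2.5]{BLM}. If $Z_1,\dots,Z_J$ are centered normal variables, possibly dependent, with variances at most $v$, then $\E\max_j|Z_j|\le\sqrt{2v\log(2J)}$.

\item[(F4)] \emph{The Glivenko--Cantelli theorem} \cite[Section 2.4]{VW}. The empirical distribution function of an i.i.d.\ sample in $\mathbb R^d$ converges uniformly to the true one, almost surely.
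\end{itemize}

\end{document}
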